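# Derived equivalences of gentle and skew-gentle algebras are standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer Rickard's question for gentle algebras: every derived equivalence of such an algebra is given by a two-sided tilting complex. The same holds for skew-gentle algebras in characteristic different from two.

## Introduction

Derived equivalences connect finite-dimensional algebras with one another and with algebraic and symplectic geometry. An equivalence $D^b(\Lambda)\to D^b(\Lambda')$ is *standard* if it is isomorphic, as a triangle functor, to $T\otimes^{L}_\Lambda-$ for a complex of bimodules $T$. Rickard [R2] showed that every derived equivalence agrees on objects with a standard one, and asked whether every derived equivalence is itself standard. The difficulty lies in the morphisms, because cones are not functorial.

Gentle algebras are a natural class in which to study this question. Their derived categories model partially wrapped Fukaya categories of surfaces [HKK, OPS], and skew-gentle algebras play the same role for orbifold surfaces [BW]. The indecomposable objects [BM], the morphisms between them [ALP] and their mapping cones [CPS2] all have combinatorial descriptions. Opper has studied their autoequivalences [O1] and determined their derived Picard groups [O2], which record the standard autoequivalences.

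Positive answers to Rickard's question have been obtained one class at a time: for hereditary algebras [MY], for Fano and anti-Fano algebras [Mi], and for triangular algebras [Ch]. All of these have finite global dimension. Chen and Ye [CY] reduced the question to one about complexes of projectives and settled it for the dual numbers. The closest results to ours concern derived-discrete algebras, treated by Chen and Zhang [CZ] in finite global dimension and by Bobiński and Ciborski [BC] in general. Derived-discrete gentle algebras have no band complexes. To our knowledge the question has remained open for gentle algebras in general.

We settle it with string complexes and their standard basis of morphisms, tools that Çanakçı, Pauksztello and Schroll [CPS1] use to compute extensions. They move the problem to the homotopy category of projectives, unfold the complexes into strings, and treat one basis morphism at a time. Words that are glued at their ends are handled separately from words that overlap, and a band is replaced by its infinite periodic word. Similar steps appear in our analysis of the discrepancy between a given equivalence and a standard one.

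Throughout, $k$ is an algebraically closed field, algebras are finite-dimensional, and functors are $k$-linear.

**Theorem A.** *Let $\Lambda$ be a gentle algebra and $\Lambda'$ any algebra. Every triangle equivalence $D^b(\Lambda)\to D^b(\Lambda')$ is standard.*

**Theorem B.** *Let a finite group $G$ of order invertible in $k$ act on a gentle algebra $A$ by automorphisms of its bound quiver. The conclusion of Theorem A holds for every algebra $\Lambda$ derived equivalent to the skew group algebra $A*G$. In particular, it holds for skew-gentle algebras if $\operatorname{char}k\neq2$.*

**Corollary C.** *For these algebras, the derived Picard group is isomorphic to the group of isomorphism classes of all triangle autoequivalences of $D^b(\Lambda)$.*

These results follow from a vanishing theorem, whose terms are defined in Section 2.

**Theorem D.** *Let $A$ be gentle and let $g$ be an automorphism of its bound quiver. Every $g$-derivation of $K^b(\operatorname{proj}A)$ whose values are weakly null-homotopic is inner.*

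**Remark.** No assumption is made on the global dimension or on oriented cycles in the quiver. We make no claim about skew-gentle algebras in characteristic two, or about arbitrary algebras.

The paper is organised as follows. Section 1 recalls string and band complexes and puts their morphisms in the form we need. Section 2 shows, for any algebra, that the obstruction to being standard is a derivation. The first step in the proof of Theorem D, in Section 3, removes this derivation on string complexes. The second step, in Section 4, writes band complexes as cones of maps between long strings and removes what is left. Section 5 deduces the other results.

## 1. Background

We write $K(\Lambda)=K^b(\operatorname{proj}\Lambda)$, with shift $\Sigma$ and brutal truncations $\sigma^{\ge n}$ and $\sigma^{\le n}$. We set $\operatorname{Hom}^*(X,Y)=\bigoplus_n\operatorname{Hom}(X,\Sigma^nY)$.

### 1.1. Gentle algebras

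An algebra is *gentle* [AS] if it is Morita equivalent to an algebra $A=kQ/I$ with the following properties. The ideal $I$ is generated by paths of length two. At most two arrows start, and at most two end, at each vertex. Each arrow has at most one successor with which it forms a relation and at most one with which it does not, and likewise for predecessors.

We use the ribbon graph $\Delta$ of $A$ from [Sch, OPS]. Its vertices are the maximal nonzero paths of positive length, together with enough trivial paths to make each vertex of $Q$ occur exactly twice. Its edges are the vertices of $Q$, the two occurrences being the two half-edges. The half-edges at a vertex of $\Delta$ are linearly ordered along the corresponding path.

Let $P(e)$ be the indecomposable projective at the edge $e$. With a suitable direction for the orders, the radical maps have a basis consisting of one map
$$p_{hh'}\colon P(e)\to P(e')$$
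for each pair of half-edges $h<h'$ at a common vertex, where $h$ belongs to $e$ and $h'$ to $e'$. We have $p_{h'h''}p_{hh'}=p_{hh''}$, and all other products vanish. An automorphism $g$ of the bound quiver acts on $\Delta$, preserving the orders, and on $\operatorname{proj}A$.

### 1.2. String and band complexes

Assume that $A$ is connected. Let $\widetilde\Delta$ be the universal covering tree of $\Delta$, and let $\Gamma$ be the free group of deck transformations. The rule above defines a linear category whose objects $P(e)$ are indexed by the edges of $\widetilde\Delta$. Let $\widetilde K$ be the bounded homotopy category of its additive hull, and $\pi\colon\widetilde K\to K(A)$ the push-down functor. If $\Gamma_g$ is the set of lifts of $g$ to $\widetilde\Delta$, then
$$\operatorname{Hom}(\pi X,g\pi Y)=\bigoplus_{\gamma\in\Gamma_g}\operatorname{Hom}(X,\gamma Y).\tag{1}$$
This decomposition holds already for graded maps between complexes, and it is compatible with composition.

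A path in $\widetilde\Delta$ with at least one edge defines a complex, unique up to shift. Its summands are the $P(e)$ for $e$ on the path, and consecutive edges are joined by the map $p_{hh'}$ at their common vertex. This is the unfolded diagram of [ALP, CPS1]. We write $X_{ab}$ for the complex of the path between vertices $a\ne b$. The *string complexes* are the shifts of the $\pi X_{ab}$.

Now let $\ell$ be a line in $\widetilde\Delta$ with stabiliser $\langle t\rangle\neq1$ in $\Gamma$, and suppose that its complex $L$ satisfies $tL=L$. Put $R=k[t^{\pm1}]$. Then $\pi L$ is a bounded complex of finitely generated projective $A\otimes R$-modules. The *band complexes* are the complexes $\pi L\otimes_RV$, where $V$ is an indecomposable finite-dimensional $R$-module. We use two known facts.

**(F1)** The indecomposable objects of $K(A)$ are the string complexes and the band complexes. These two families are disjoint, and $\pi X_{ab}$ determines $\{a,b\}$ up to $\Gamma$ [BM, Theorem 3].

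**(F2)** The algebra $A$ is Gorenstein [GR], so the Nakayama functor $\nu$ is a Serre functor on $K(A)$ [Hap]. Band complexes $B$ lie in homogeneous tubes, that is, $\nu B\cong\Sigma B$ [Bob].

### 1.3. The standard basis

Let $Z$ be the vertex set of $\widetilde\Delta$. Draw the tree in the plane according to the orders, and mark at each vertex the angle between the last and the first half-edge. Walking around the tree, we meet the marked angles in a cyclic order, which we regard as a cyclic order on $Z$. We orient it so that, starting from any vertex $a$, the branches at $a$ appear one after another in the order of their half-edges.

We write $(a,b)$, $[a,b)$ and so on for cyclic intervals. A *chord* is a two-element subset of $Z$. Two chords *cross* if they are disjoint and their endpoints alternate.

The next statement is the basis of [ALP] in the form given by the disc model of [OPS]. We include the argument, which goes back to [AH], because we also need compositions.

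**Proposition 1.1.**

1. *The space $\operatorname{Hom}^*(X_{ab},X_{cd})$ has dimension at most one. It is nonzero if and only if, after possibly exchanging $c$ and $d$, we have $c\in[a,b)$ and $d\in[b,a)$. We then say that a nonzero morphism slides $a$ to $c$ and $b$ to $d$.*
2. *A composite of two such morphisms is nonzero if and only if neither endpoint, sliding forward along both, reaches the starting position of the other endpoint.*
3. *Suppose that the cyclic order is cut to give a linear order. One can choose shifts $M_{ab}$ of the $X_{ab}$ such that a nonzero morphism has degree $1$ if an endpoint slides past the cut, and degree $0$ otherwise. This choice is unique up to a common shift.*

*Proof.* It suffices to consider a finite subtree, with vertices $z_0<\dots<z_n$ for a given cut. Consider the interval modules $M_{ij}$, for $0\le i<j\le n$, over a linearly oriented quiver of type $A_n$. They satisfy
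$$\operatorname{Hom}(M_{ij},M_{lm})\ne0\iff i\le l<j\le m,\qquad \operatorname{Ext}^1(M_{lm},M_{ij})\neq0\iff i<l\le j<m.$$
Statements (1)–(3) for these modules are the usual description of the derived category of type $A_n$. There are also triangles $M_{ij}\to M_{im}\to M_{jm}\to\Sigma M_{ij}$.

The edges of the subtree are pairwise non-crossing chords. Hence the morphisms between their modules are exactly those of the category in §1.2. As we are in a tree, the modules can be shifted so that all these morphisms have degree zero. The triangles show that they generate, so they form a tilting object. By [R1], the homotopy category of the subtree is equivalent to the derived category of type $A_n$.

The edges of a smaller subtree generate all $M_{ij}$ with both endpoints in that subtree. Applying the same result to the smaller subtree and counting indecomposables, we see that they generate no others. The indecomposable complex $X_{z_iz_j}$ involves exactly the edges between $z_i$ and $z_j$, so it corresponds to a shift of $M_{ij}$. The uniqueness in (3) holds because any two chords are linked by a chain of morphisms of degree zero. ∎

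### 1.4. Equivalences vs. homotopy categories

Following [CY], call $\operatorname{proj}\Lambda$ *K-standard* if the following holds. For every triangle autoequivalence $F$ of $K(\Lambda)$ preserving $\operatorname{proj}\Lambda$, every natural isomorphism $\mathrm{Id}\to F$ on $\operatorname{proj}\Lambda$ extends to an isomorphism of triangle functors.

**Theorem 1.2** ([CY, Theorems 5.10 and 6.1]). *If $\operatorname{proj}\Lambda$ is K-standard, then every triangle equivalence $D^b(\Lambda)\to D^b(\Lambda')$ is standard.*

## 2. From autoequivalences to derivations

In this section $\Lambda$ is an arbitrary algebra. The definitions apply equally to $\widetilde K$.

### 2.1. Weakly null-homotopic maps

A chain map is *weakly null-homotopic* if it has the form $\partial h+h'\partial$ for two possibly different maps $h,h'$ of degree $-1$. This notion and the next lemma are due to Bondarko [Bon]. The classes of such maps form a $\Sigma$-stable ideal $W$ of $K(\Lambda)$.

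**Lemma 2.1.** *We have $W^2=0$. A morphism $f\colon X\to Y$ lies in $W$ if and only if, for every $n$, the composite*
$$\sigma^{\ge n}X\to X\xrightarrow{f}Y\to\sigma^{\le n}Y$$
*vanishes in $K(\Lambda)$. In particular, $W(\sigma^{\ge n}X,\sigma^{\le n}Y)=0$.*

*Proof.* A map in $W$ is homotopic both to a map $s\partial$ and to a map $\partial s'$. A composite of two such maps is therefore homotopic to $\partial r$, where $r=s's\partial$. It is null-homotopic because $r\partial=0$.

The displayed composite has the single component $f^n$. It is null-homotopic exactly when $f^n$ has the form $\partial h^n+h'^{\,n+1}\partial$. ∎

### 2.2. Derivations

**Definition 2.2.** Let $g$ be an automorphism of the underlying additive category, and let $\mathcal C$ be a $\Sigma$-stable full subcategory of the homotopy category. A *$g$-derivation* of $\mathcal C$ is a family of linear maps $D\colon\operatorname{Hom}(X,Y)\to\operatorname{Hom}(X,gY)$ such that
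$$D(f'f)=D(f')f+g(f')D(f),\qquad D(\Sigma f)=\Sigma D(f).$$
It is *inner* if there are $u_X\colon X\to gX$, with $u_{\Sigma X}=\Sigma u_X$, such that $D=\operatorname{ad}u$. Here
$$(\operatorname{ad}u)(f)=u_Yf-g(f)u_X.$$
When $g$ is the identity we speak of a *derivation*.

The shift acts freely on nonzero bounded complexes. We may therefore choose $u_X$ for one complex in each $\Sigma$-orbit, and we do so without further comment.

**Lemma 2.3.** *Let $D$ be a $g$-derivation of $K(\Lambda)$ whose restriction to $\mathcal C$ is inner. After subtracting an inner $g$-derivation, $D$ vanishes on $\operatorname{add}\mathcal C$.*

*Proof.* We may assume that $D$ vanishes on $\mathcal C$. For $X\in\operatorname{add}\mathcal C$ outside $\mathcal C$, write $1_X=\sum i_rp_r$ with each term factoring through an object of $\mathcal C$, and put $u_X=\sum D(i_r)p_r$. Put $u_X=0$ for all other $X$.

For $s\colon C\to X$ with $C\in\mathcal C$, we have $D(s)=\sum D(i_r)p_rs=u_Xs$. After subtracting $\operatorname{ad}u$, the derivation therefore vanishes on all such $s$. For $f\colon X\to Y$ in $\operatorname{add}\mathcal C$ we then get $D(f)i_r=D(fi_r)-g(f)D(i_r)=0$. Hence $D(f)=0$. ∎

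**Proposition 2.4.** *If every derivation of $K(\Lambda)$ with values in $W$ is inner, then $\operatorname{proj}\Lambda$ is K-standard.*

*Proof.* Let $F$ be a triangle autoequivalence with connecting isomorphism $\xi\colon F\Sigma\to\Sigma F$. Let $\theta\colon\mathrm{Id}\to F$ be an isomorphism on $\operatorname{proj}\Lambda$. Extend it to all stalk complexes by $\theta_{\Sigma X}=\xi_X^{-1}\Sigma(\theta_X)$.

**Step 1:** *Identifying $FX$ with $X$.*

Write $X_n=\sigma^{\ge n}X$, and consider the triangles
$$X_{n+1}\xrightarrow{\iota}X_n\xrightarrow{\rho}\Sigma^{-n}X^n\xrightarrow{\omega}\Sigma X_{n+1}.$$
By descending induction we construct isomorphisms $\eta_n\colon X_n\to FX_n$ with
$$\eta_n\iota=F(\iota)\eta_{n+1},\qquad F(\rho)\eta_n=\theta\rho.$$
By the axiom (TR3), it suffices to check that $\Sigma(\eta_{n+1})\omega=\xi F(\omega)\theta$. The two sides agree after composition with $\Sigma F(\rho)$, by naturality of $\theta$ for the map $\Sigma(\rho)\omega$ between stalk complexes. That composition is injective, since
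$$\operatorname{Hom}(\Sigma^{-n}X^n,\Sigma FX_{n+2})\cong\operatorname{Hom}(\Sigma^{-n}X^n,\Sigma X_{n+2})=0.$$
Put $\eta_X=\eta_n$ for $n\ll0$. The two conditions on the $\eta_n$ are preserved by shifting. We may thus arrange that $\eta_{\Sigma X}=\xi_X^{-1}\Sigma(\eta_X)$. On stalk complexes, $\eta=\theta$.

**Step 2:** *The derivation.*

The formula $F'(f)=\eta_Y^{-1}F(f)\eta_X$ defines a triangle functor isomorphic to $F$. It fixes all objects, and its connecting isomorphism is the identity. Put $D(f)=F'(f)-f$.

Let $f$ be a chain map with truncations $f_n$, and put $\delta_n=\eta_n^{-1}F(f_n)\eta_n-f_n$. The conditions in Step 1 give $\delta_n\iota=\iota\delta_{n+1}$ and $\rho\delta_n=0$. Hence the composite of Lemma 2.1 for $D(f)$ equals
$$X_n\xrightarrow{\delta_n}Y_n\xrightarrow{\rho}\Sigma^{-n}Y^n\to\sigma^{\le n}Y,$$
which vanishes. So $D(f)\in W$. As $W^2=0$, functoriality of $F'$ says that $D$ is a derivation.

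**Step 3:** *Integrating an inner derivation.*

By hypothesis, $D=\operatorname{ad}u$. Since $W$ vanishes on $\operatorname{proj}\Lambda$, the restriction of $u$ to $\operatorname{proj}\Lambda$ is natural. It extends degreewise to a natural endomorphism of the identity of $K(\Lambda)$. Subtracting this, we may assume that $u$ vanishes on stalk complexes.

Modulo $W$, the family $u$ commutes with all morphisms. The canonical map $\sigma^{\ge n}X\to X\to\sigma^{\le n}X$ factors through $\Sigma^{-n}X^n$. Therefore the composite of Lemma 2.1 for $u_X$ lies in $W(\sigma^{\ge n}X,\sigma^{\le n}X)=0$. This shows that $u_X\in W$. Consequently
$$(1+u_Y)f(1+u_X)^{-1}=f+u_Yf-fu_X=F'(f).$$
Thus $\eta(1+u)\colon\mathrm{Id}\to F$ is an isomorphism of triangle functors extending $\theta$. ∎

## 3. Derivations on string complexes

We split a derivation into components indexed by automorphisms of the tree, as is done for the Hochschild cohomology of Galois coverings in [CR].

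**Setup 3.1.** Let $A$ be a connected gentle algebra, and let $D$ be a $g$-derivation of $K(A)$ with values in $W$. The torsion-free group $\Gamma$ acts freely on chords. We fix the shifts of the complexes $X_c$, for chords $c$, so that $\delta X_c=X_{\delta c}$ for $\delta\in\Gamma$. Let $\mathcal U$ be the full subcategory of all shifts of the $X_c$. Using (1), write
$$D(\pi f)=\sum_{\gamma\in\Gamma_g}D_\gamma(f).$$
Each $D_\gamma$ is a $\gamma$-derivation of $\mathcal U$ with values in $W$, and
$$D_{\delta\gamma\delta^{-1}}(\delta f)=\delta D_\gamma(f)\qquad(\delta\in\Gamma).\tag{2}$$

From now on we suppress shifts and write $c$ for $X_c$. A *move* with *pivot* $a$ from $b$ to $d$ is a nonzero morphism $\{a,b\}\to\{a,d\}$. By Proposition 1.1, every nonzero morphism between distinct chords is a product of at most two moves. A move can be subdivided at any point between $b$ and $d$.

### 3.1. Endpoints and crossings

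**Lemma 3.2.** *If a nonzero morphism $f\colon c\to c'$ lies in $W$, then $c$ and $c'$ cross.*

*Proof.* Otherwise the chords share an endpoint $a$, by Proposition 1.1. Work in a finite subtree containing both chords, and let $N=\{a,a^+\}$, where $a^+$ is the successor of $a$ among its vertices.

By Proposition 1.1, $\operatorname{Hom}^*(N,c'')\ne0$ exactly when $a\in c''$, and $\operatorname{Hom}^*(N,-)$ takes nonzero morphisms between such chords to isomorphisms. In particular, $\operatorname{Hom}^*(N,f)\ne0$. The edges at $a$ are linked by moves of degree zero. After shifting $N$, we therefore have $\operatorname{Hom}(N,\Sigma^iP(e))=0$ for all $i\ne0$ and all edges $e$ of the subtree.

It follows that every map $N\to X$ factors through $\sigma^{\ge0}X$, and that $\operatorname{Hom}(N,Y)\to\operatorname{Hom}(N,\sigma^{\le0}Y)$ is injective. By Lemma 2.1, $\operatorname{Hom}(N,-)$ annihilates $W$. This is a contradiction. ∎

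Call a $\gamma$-derivation $E$ of $\mathcal U$ *transverse* if, for $f\colon c\to c'$, we have $E(f)=0$ unless $c$ crosses $\gamma c'$. By Lemma 3.2, each $D_\gamma$ is transverse. If $u_c=0$ whenever $c$ does not cross $\gamma c$, then $\operatorname{ad}u$ is transverse as well. Indeed, by Proposition 1.1(2), a nonzero composite in which one factor joins crossing chords again joins crossing chords.

### 3.2. The action on the vertices

**Lemma 3.3.** *Let $\gamma\in\Gamma_g$ be different from the identity. One of the following holds.*

1. *$\gamma$ is an involution with no fixed vertex.*
2. *$\gamma$ translates along an axis. The set $Z$ is a disjoint union of two $\gamma$-stable intervals $Z_+$ and $Z_-$, one of which may be empty. In their linear orders, $\gamma x>x$ on $Z_+$ and $\gamma x<x$ on $Z_-$. Every orbit is unbounded in both directions in its interval.*

*Proof.* An automorphism that preserves the orders and fixes a vertex also fixes its neighbours, so it is the identity. Hence $\gamma$ either inverts an edge, which gives (1), or translates along an axis $(v_i)_{i\in\mathbb Z}$, say $\gamma v_i=v_{i+m}$ with $m>0$.

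In the second case, the marked angles on each side of the axis form an interval. Assign to each vertex the index $i$ of the nearest $v_i$. Along the cyclic order, this index is weakly increasing on one side, which we call $Z_+$, and weakly decreasing on the other, which we call $Z_-$. The assertions follow because $\gamma$ adds $m$ to the index. ∎

**Lemma 3.4.** *Let $E$ be a transverse $\gamma$-derivation. If $\gamma$ is the identity, an involution, or a translation with $Z_-=\varnothing$, then $E=0$.*

*Proof.* It suffices to show that $E$ vanishes on every move $f\colon\{a,b\}\to\{a,d\}$.

**Case 1:** *$\gamma$ is the identity.*

The two chords do not cross.

**Case 2:** *$\gamma$ is an involution.*

Subdividing at $\gamma a$, we may assume that $b$ and $d$ lie in the same one of the intervals $[a,\gamma a]$ and $[\gamma a,a]$. Then $\{\gamma a,\gamma d\}$ lies in the other interval, so it does not cross $\{a,b\}$.

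**Case 3:** *$Z=Z_+$.*

Choose the shifts $M_c$ of Proposition 1.1(3) for the linear order on $Z_+$. As $\gamma$ preserves this order, $\gamma M_c\cong\Sigma^wM_{\gamma c}$ for an integer $w$ independent of $c$.

The vertices of the axis satisfy $v_i<v_{i+1}$. Put $e_i=\{v_i,v_{i+1}\}$ and write $P(e_i)\cong\Sigma^{n_i}M_{e_i}$. The map $P(e_{i+1})\to P(e_i)$ slides $v_{i+2}$ past the cut to $v_i$, so $n_{i+1}=n_i-1$. Hence $w=-m<0$.

All morphisms between the $M_c$ have degree $0$ or $1$. Thus $E(f)\ne0$ is only possible if $f$ passes the cut, so that $d<a<b$, and $E(f)$ is a morphism $M_{ab}\to M_{\gamma d,\gamma a}$ of degree zero. This requires $b\le\gamma a$. Subdividing $f$ at a point larger than both $b$ and $\gamma a$ gives $E(f)=0$. ∎

### 3.3. Translations

Throughout this subsection $\gamma$ is a translation with $Z_-\neq\varnothing$, and $E$ is a transverse $\gamma$-derivation. We fix $z\in Z_-$. A chord $c=\{x,y\}$ crosses $\gamma c$ in exactly two situations:

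- $x<\gamma x<y$ in $Z_+$;
- $x<\gamma y<y$ in $Z_-$.

Call a step $x<x'$ in $Z_-$ *short* if $\gamma x'<x$. If $Z_-$ is a single orbit, there are no short steps. Otherwise every step can be subdivided into finitely many short steps, by inserting the points of two distinct orbits.

**Lemma 3.5.** *There is a unique family $u$ with the following properties. We have $u_c=0$ if $c$ does not cross $\gamma c$, and also if $Z_-$ is a single orbit and $c\subset Z_-$. Moreover, $E-\operatorname{ad}u$ vanishes on*

*(i) the moves $\{x,y\}\to\{x,z\}$, for $x<\gamma x<y$ in $Z_+$;*

*(ii) the moves $\{x,y\}\to\{x',y\}$, for $x<x'<y$ in $Z_-$.*

*Proof.* The two conditions concern disjoint sets of chords.

**Case (i).** Let $p\colon c\to\{x,z\}$ be the move. A nonzero morphism $c\to\gamma c$ slides $x$ to $\gamma x$ and $y$ to $\gamma y$, and $\gamma(p)$ slides $\gamma y$ on to $\gamma z$. The composite is nonzero. So composition with $\gamma(p)$ is a bijection between one-dimensional spaces, and the equation $E(p)=-\gamma(p)u_c$ has a unique solution.

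**Case (ii).** Fix $y$, and write $c_x=\{x,y\}$ and $u_x=u_{c_x}$. For a move $f\colon c_x\to c_{x'}$ we need
$$E(f)=u_{x'}f-\gamma(f)u_x.\tag{3}$$
The chord $c_x$ crosses $\gamma c_{x'}$ only if $\gamma x'<x<\gamma y$. If $Z_-$ is a single orbit, it follows that $E(f)=0$, and we are done.

Otherwise put $u_x=0$ for $x\ge\gamma y$, so that (3) holds in this range. Suppose that $x<\gamma y$ and that the step $x<x'$ is short. A nonzero morphism $c_x\to\gamma c_x$ slides $x$ to $\gamma y$ and $y$ around to $\gamma x$. Then $\gamma(f)$ slides $\gamma x$ on to $\gamma x'<x$. So composition with $\gamma(f)$ is bijective, and (3) determines $u_x$ from $u_{x'}$.

Define $u_x$ in this way along a subdivision of $[x,\gamma y]$ into short steps. Equation (3) for two successive moves implies it for their composite, so refining the subdivision does not change $u_x$. Any two subdivisions have a common refinement. Hence $u_x$ is well defined and (3) holds for all moves.

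In both cases the solutions have degree zero, because $E$ preserves degrees. ∎

**Lemma 3.6.** *If $E$ vanishes on the moves (i) and (ii), then $E=0$.*

*Proof.* Let $f\colon\{a,b\}\to\{a,d\}$ be a move. We repeatedly use the following consequence of the Leibniz rule: if $E(q)=0$ and $E(qf)=0$, then $\gamma(q)E(f)=0$.

**Case 1:** *The pivot $a$ lies in $Z_-$.*

Starting from $a$, we meet $Z_-^{>a}$, then $Z_+$, then $Z_-^{<a}$. Moves within $Z_-^{<a}$ are of type (ii). If $b\in Z_-^{>a}\cup Z_+$ and $d\in Z_+\cup Z_-^{<a}$, then $\gamma a$ and $\gamma d$ both lie in $(b,a)$, so $E(f)=0$.

It remains to treat $a<b<d$ in $Z_-$. There is a crossing only if $a<\gamma d<b$, and then $Z_-$ is not a single orbit. Choose short steps $a=a_0<\dots<a_r=\gamma d$, and moves $f_i\colon\{a_i,b\}\to\{a_i,d\}$. We have $E(f_r)=0$, as there is no crossing.

Assume that $E(f_{i+1})=0$, and let $q\colon\{a_i,d\}\to\{a_{i+1},d\}$ be a move. Up to a scalar, $qf_i$ is a move of type (ii) followed by $f_{i+1}$. Hence $\gamma(q)E(f_i)=0$. A nonzero $E(f_i)$ would slide $a_i$ to $\gamma d$ and $b$ around to $\gamma a_i$. Since $\gamma a_{i+1}<a_i$, its composite with $\gamma(q)$ would be nonzero. So $E(f_i)=0$, and $E(f)=0$ by induction.

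**Case 2:** *The pivot $a$ lies in $Z_+$.*

Starting from $a$, we meet $Z_+^{>a}$, then $Z_-$, then $Z_+^{<a}$. After subdividing, there are five kinds of move.

*(a) $b,d\in Z_-$.* Subdividing further, we may assume that $\gamma d\le b$. Then $\gamma a$ and $\gamma d$ lie in $(a,b]$, so $E(f)=0$.

*(b) $b\in Z_+^{>a}$ and $d\in Z_-$.* If $b\le\gamma a$, there is no crossing. Suppose that $\gamma a<b$. If $d\ge z$, then $f$ is a product of moves of types (i) and (a).

If $d<z$, let $q$ be the move with pivot $a$ from $d$ to $z$. Then $\gamma(q)E(f)=0$, by (i) and (a). A nonzero $E(f)$ would slide $a$ to $\gamma a$ and $b$ to $\gamma d$. Sliding $\gamma d$ on to $\gamma z$ keeps the composite nonzero. Hence $E(f)=0$.

*(c) $b,d\in Z_+^{>a}$.* Let $q$ be the move with pivot $a$ from $d$ to $z$. By (b), $\gamma(q)E(f)=0$. Since $\gamma d>b$, a nonzero $E(f)$ would again slide $a$ to $\gamma a$ and $b$ to $\gamma d$. We conclude as in (b).

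*(d) $b\in Z_-$ and $d\in Z_+^{<a}$.* Choose $z'<b$ in $Z_-$, and let $q\colon\{a,d\}\to\{z',d\}$ be the move. By (b), $E(q)=0$. Up to a scalar, $qf$ is also the composite
$$\{a,b\}\to\{z',b\}\to\{z',d\}$$
of two moves with pivots in $Z_-$. By Case 1, $\gamma(q)E(f)=0$. A nonzero $E(f)$ would slide $a$ to $\gamma a$ and $b$ to $\gamma d$. The map $\gamma(q)$ slides $\gamma a$ on to $\gamma z'<b$, so the composite would be nonzero. Hence $E(f)=0$.

*(e) $b,d\in Z_+^{<a}$.* Let $h\colon\{a,z\}\to\{a,b\}$ be the move. By (d), $E(h)=0$ and $E(fh)=0$, so $E(f)h=0$. A nonzero $E(f)$ would slide $a$ to $\gamma a$ and $b$ to $\gamma d\in(b,a)$. Since $\gamma a\in(a,z)$, its composite with $h$ would be nonzero. Hence $E(f)=0$. ∎

**Proposition 3.7.** *The restriction of $D$ to the shifts of the complexes $\pi X_c$ is inner.*

*Proof.* By Lemmas 3.4–3.6, $D_\gamma=\operatorname{ad}u_\gamma$ for every $\gamma\in\Gamma_g$. In the cases of Lemma 3.4 we take $u_\gamma=0$. In the remaining case, $u_\gamma$ is the unique solution of $D_\gamma=\operatorname{ad}u_\gamma$ with the vanishing properties in Lemma 3.5. In particular, it does not depend on $z$.

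These descriptions are invariant under conjugation by $\Gamma$. So (2) gives $u_{\delta\gamma\delta^{-1},\,\delta c}=\delta(u_{\gamma,c})$. Therefore
$$u_{\pi X_c}=\sum_{\gamma\in\Gamma_g}\pi(u_{\gamma,c})$$
depends only on the $\Gamma$-orbit of $c$. The sum is finite by (1). We obtain $D(\pi f)=(\operatorname{ad}u)(\pi f)$ for all $f$ in $\mathcal U$. By (1), the morphisms $\pi f$ span all the morphism spaces in question. ∎

## 4. Derivations on band complexes

In this section $A$ is a connected gentle algebra and $\mathcal S$ is the additive closure of the string complexes. For an indecomposable $X$, let $\operatorname{top}X$ be the largest degree in which its minimal representative is nonzero.

### 4.1. Bands as mapping cones

**Lemma 4.1.** *Let $B$ be a band complex. There are triangles*
$$S'_N\to S_N\xrightarrow{s_N}B\to\Sigma S_N'\qquad(N\ge1)$$
*with $S_N,S_N'\in\mathcal S$, such that each $s_N$ factors through $s_{N+1}$ and the following holds. If $X$ is indecomposable, then every morphism $X\to B$ factors through some $s_N$, unless $X$ is a band complex with $\operatorname{top}X=\operatorname{top}B$.*

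*Proof.* Write $B=\pi L\otimes_RV$, with $L$ the complex of the line $\ell$. The standard free resolution of $V$ gives a degreewise split exact sequence
$$0\to\pi L\otimes_kV\xrightarrow{\,t\otimes1-1\otimes t\,}\pi L\otimes_kV\to B\to0.\tag{4}$$
Choose an edge $e$ of $\ell$ in the largest degree of $L$. The segment from $t^ie$ to $t^je$ supports a subcomplex $L_{[i,j]}$. The sequence (4) restricts to a degreewise split exact sequence with
$$S_N'=\pi L_{[-N,N]}\otimes_kV,\qquad S_N=\pi L_{[-N,N+1]}\otimes_kV$$
and the same cokernel. This gives the triangles. The $S_N$ exhaust $\pi L\otimes_kV$.

Put $H(X)=\operatorname{Hom}(X,\Sigma\pi L)$. The kernel of $t\otimes1-1\otimes t$ on $H(X)\otimes_kV$ is $\operatorname{Tor}_1^R(H(X),V)$. If $H(X)$ is torsion-free over $R$, then (4) shows that every map $X\to B$ lifts to $\pi L\otimes_kV$. As $X$ is perfect, the lift lands in some $S_N$. It remains to locate the torsion of $H(X)$.

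**Case 1:** *$X=\pi\widetilde X$ is a string complex.*

Then $H(X)=\bigoplus_{\delta\in\Gamma}\operatorname{Hom}(\delta\widetilde X,\Sigma L)$. The element $t$ permutes the summands freely, so $H(X)$ is a free $R$-module.

**Case 2:** *$X$ is a band complex, given by a line $\ell'$, a complex $L'$ and a module $V'$.*

The pull-back of $X$ to the tree is the sum of the complexes $\delta L'\otimes_kV'$, one for each line $\delta\ell'$ in the $\Gamma$-orbit of $\ell'$. The complex of maps from $X$ to $\pi L$ is accordingly
$$\bigoplus_{\delta\ell'}\operatorname{Hom}^{\rm fin}(\delta L',L)\otimes_k(V')^*.$$
Here $\operatorname{Hom}^{\rm fin}$ is the complex of maps with finitely many nonzero matrix entries. The element $t$ permutes the summands as it permutes the lines. A nontrivial power of $t$ preserves no line other than $\ell$. Hence torsion can only come from a summand with $\delta\ell'=\ell$, and then $\delta L'\cong\Sigma^jL$ for some $j$. With $C=\operatorname{Hom}^{\rm fin}(L,L)$, the contribution of this summand to $H(X)$ is $H^{1-j}(C)\otimes_k(V')^*$.

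Segments ending at edges in the smallest degree of $L$ support quotient complexes of $L$. Thus $C$ is an increasing union of complexes of maps from a finite quotient string of $L$ to a finite substring of $L$. By Proposition 1.1(1), each of these has cohomology of total dimension at most one. Therefore so does $C$.

Finally, take $X=B$, so that $j=0$. If $H^1(C)$ vanished, the identity of $B$ would factor through some $S_N$, contrary to (F1). Hence the cohomology of $C$ is concentrated in degree one. For general $X$, torsion in $H(X)$ now forces $j=0$, and so $\operatorname{top}X=\operatorname{top}B$. ∎

### 4.2. Morphisms not detected by strings

Call $f\colon X\to Y$ a *ghost* if $fs=0$ for every $s\colon S\to X$ with $S\in\mathcal S$.

**Lemma 4.2.** *If $f\colon X\to Y$ is a nonzero ghost between indecomposables, then $X$ and $Y$ are band complexes and $\operatorname{top}Y=\operatorname{top}X-1$.*

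*Proof.* Clearly $X\notin\mathcal S$, so $X$ is a band complex. By Serre duality there is $h\colon\nu^{-1}Y\to X$ with $fh\neq0$. This map cannot factor through $\mathcal S$. By Lemma 4.1, $\nu^{-1}Y$ is a band complex with the same top degree as $X$. By (F2), $Y\cong\Sigma\nu^{-1}Y$. ∎

*Proof of Theorem D.* On a connected component of $A$ that is not preserved by $g$, the derivation $D$ vanishes. By Lemma 2.3, we may therefore assume that $A$ is connected. By Proposition 3.7 and Lemma 2.3, we may also assume that $D$ vanishes on $\mathcal S$. From here on we do not need the values of $D$ to lie in $W$.

Let $B$ be a band complex, with triangles as in Lemma 4.1. Since $D$ vanishes on $\mathcal S$, the map $D(s_N)$ vanishes on $S_N'$. Hence
$$U_N=\{u\colon B\to gB\mid us_N=D(s_N)\}$$
is a nonempty affine subspace of a finite-dimensional space. As $s_N$ factors through $s_{N+1}$ by a morphism in $\mathcal S$, we have $U_{N+1}\subseteq U_N$. Choose $u_B\in\bigcap_NU_N$.

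Every $s\colon S\to B$ with $S\in\mathcal S$ factors through some $s_N$, so $D(s)=u_Bs$. Put $u=0$ on $\mathcal S$ and subtract $\operatorname{ad}u$. Now $D$ vanishes on all morphisms from $\mathcal S$ to string or band complexes.

Let $f\colon X\to Y$ be a morphism, where $X$ and $Y$ are each a band complex or an object of $\mathcal S$. For $s\colon S\to X$ with $S\in\mathcal S$, we have
$$D(f)s=D(fs)-g(f)D(s)=0.$$
So $D(f)\colon X\to gY$ is a ghost. The functor $g$ preserves $\mathcal S$ and top degrees. By Lemma 4.2, $D(f)=0$ unless $X$ and $Y$ are band complexes with different top degrees.

In that remaining case, Lemma 4.1 gives a factorisation $f=s_Nf'$ with $f'\colon X\to S_N$. We have just shown that $D(f')=0$ and $D(s_N)=0$. Hence $D(f)=0$ here too. By (F1) and Lemma 2.3, $D$ is inner. ∎

## 5. Standard equivalences

*Proof of Theorem A.* Apply Theorem D with $g=1$, followed by Proposition 2.4 and Theorem 1.2. ∎

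*Proof of Theorem B.* First let $\Lambda=A*G$, and let $D$ be a derivation of $K(\Lambda)$ with values in $W$. Write $\operatorname{Ind}$ and $\operatorname{Res}$ for induction and restriction between $K(A)$ and $K(\Lambda)$. We have
$$\operatorname{Hom}(\operatorname{Ind}X,\operatorname{Ind}Y)=\bigoplus_{g\in G}\operatorname{Hom}(X,gY),$$
and this holds already for graded maps. The components of $f\mapsto D(\operatorname{Ind}f)$ are therefore $g$-derivations with values in $W$. By Theorem D, there are endomorphisms $u_X$ of $\operatorname{Ind}X$, compatible with $\Sigma$, such that
$$D(\operatorname{Ind}f)=u_Y\operatorname{Ind}(f)-\operatorname{Ind}(f)\,u_X.$$

For $Y\in K(\Lambda)$, the counit $\varepsilon_Y\colon\operatorname{Ind}\operatorname{Res}Y\to Y$ has the natural section $\kappa_Y(y)=|G|^{-1}\sum_g g\otimes g^{-1}y$. Put
$$v_Y=\bigl(D(\varepsilon_Y)+\varepsilon_Yu_{\operatorname{Res}Y}\bigr)\kappa_Y.$$
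For $f\colon Y\to Y'$, apply $D$ to the identity $f\varepsilon_Y=\varepsilon_{Y'}\operatorname{Ind}\operatorname{Res}(f)$ and compose with $\kappa_Y$. The result is $D(f)=v_{Y'}f-fv_Y$. So $D$ is inner, and Proposition 2.4 and Theorem 1.2 apply to $A*G$.

If $\Lambda$ is derived equivalent to $A*G$, choose a standard equivalence $\Phi\colon D^b(A*G)\to D^b(\Lambda)$ [R2]. For any equivalence $F$ starting from $D^b(\Lambda)$, the composite $F\Phi$ is standard. Standard equivalences are closed under composition and inversion, so $F$ is standard.

Finally, if $\operatorname{char}k\ne2$, every skew-gentle algebra is Morita equivalent to $A*(\mathbb Z/2)$ for a gentle algebra $A$ with an involution of its bound quiver [GP]. ∎

*Proof of Corollary C.* The natural homomorphism from the derived Picard group is surjective by Theorems A and B. If $T\otimes_\Lambda^L-$ is isomorphic to the identity, then $T$ has cohomology only in degree zero. Naturality with respect to the endomorphisms of $\Lambda$ identifies this cohomology with the bimodule $\Lambda$. So the homomorphism is also injective. ∎
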